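# Higher gaps and a sharp cubic threshold for proper maps of annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Helal, Lebl and Nandi proved that a proper holomorphic map from an annulus in $\mathbb C^n$ to an annulus in $\mathbb C^N$ is affine if $N<n(n+1)/2$. For $n\ge6$ we classify these maps in the range $N<n^2+n-1$: all have degree at most two. The bound is sharp. We also prove an infinite sequence of further gap theorems and an asymptotically sharp degree bound. The main tool is a rank inequality that contains a conjecture of those authors as its first case.

## 1. Introduction

Let $\mathbb A_{n,r}=\{z\in\mathbb C^n:r<\|z\|<1\}$, where $0<r<1$ and $n\ge2$. Every proper holomorphic map $f:\mathbb A_{n,r}\to\mathbb A_{N,R}$ is rational [2], as a consequence of Forstnerič's theorem [5]. Its *embedding dimension* $N_f\le N$ is the dimension of the affine hull of its image. Let $H_d$ be the homogeneous monomial map with $\|H_d\|=\|z\|^d$, and put
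$$D=\binom{n+1}{2}.$$

**Known results.** The best previous results I know are those of Al Helal, Lebl and Nandi [1].

* If $N<D$, then $f$ is an affine embedding. This is their main gap theorem.
* They classify the maps of degree two [1, §6]. Up to unitary maps and an affine embedding of the target, such a map is either $H_2$, with $N_f=D$, or a member of an explicit family with $N_f=D+n$.
* They classify all maps with $(n,N)=(2,3)$. For $n\ge3$ they leave the case $N=D$ open.

For maps of balls, Wang, Yue and Zhou [8] have announced a proof of the Huang–Ji–Yin gap conjecture. Those gaps all lie below $D$.

**New results.** Throughout, $f:\mathbb A_{n,r}\to\mathbb A_{N,R}$ is proper and holomorphic.

**Theorem A.** *Suppose that $n\ge6$ and $N_f<n^2+n-1$, or that $n\ge3$ and $N_f<n^2$. Then $\deg f\le2$. Hence $f$ is one of the maps listed above, and*
$$N_f\in\{n,\ D,\ D+n\}.$$
*The first bound is sharp: for all $n\ge2$ and all $r$ there is a proper map $\mathbb A_{n,r}\to\mathbb A_{n^2+n-1,\,r^2}$ of degree three.*

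In particular, for $n\ge3$ the only maps with $N=D$ are the affine embeddings and $H_2$, up to unitary maps. For $n\ge6$, the first four possible embedding dimensions are exactly $n$, $D$, $D+n$ and $2D-1$.

**Theorem B.** *Let $m\ge1$ and suppose that $N_f<(m+1)D-m^2n$.*

1. *If $n\ge3m+2$, then $\deg f\le m+1$.*
2. *For every $n\ge 2$, we have $N_f\le mD+n+m$.*
3. *If $n>(m+1)^3$, then $N_f\le mD+n$.*

*For all $m,n,r$ there is a proper map of degree $m+1$ with $N_f=mD+n$.*

So for $d\ge3$ and $n\ge3d-4$, the least target dimension of a map of degree $d$ lies between $(d-1)D-(d-2)^2n$ and $(d-1)D+n$.

The *rank* of a polynomial $Q(z,w)$ is the rank of its coefficient matrix, that is, the dimension of the span of the polynomials $Q(\cdot,w)$. Write $z\cdot w=\sum z_iw_i$.

**Theorem C.** *Let $\phi$ be a real polynomial of degree $p\ge1$ whose roots are all positive or all negative. Let $Q$ be a polynomial on $\mathbb C^n\times\mathbb C^n$ of rank at least $k\ge1$, where $n\ge2k-1$. Then*
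$$\operatorname{rank}\bigl(Q(z,w)\,\phi(z\cdot w)\bigr)\ \ge\ \sum_{i=0}^{k-1}\binom{n+p-2i}{p}.$$

The case $k=1$ was conjectured in [1, §4]. It was known for $p=2$ [1] and for equal roots [3, 4]. For $p=1$, related estimates are due to Gao and Ng [6].

We also settle the conjecture on radii in [1, §7].

**Proposition D.** *If $\deg f=d$, then $R\ge r^d$. Equality holds only if $\|f\|=\|z\|^d$.*

We do not determine the exact threshold in Theorem A for $n=3,4,5$. For $m\ge2$, the upper ends of the gaps in Theorem B are determined only to within $(m^2+1)n$.

The use of generic hyperplane restrictions follows [6, 7, 8], and the use of Descartes' rule follows [1].

**Notation.** $S_e$ is the space of homogeneous polynomials of degree $e$, and $S_{\le e}$ is the space of polynomials of degree at most $e$. A product of spaces means the span of the products. "Generic" means in a nonempty Zariski open set.

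## 2. Proof of Theorem C

Replacing $w$ by $-w$, we may assume that the roots of $\phi$ are positive. In this section hyperplanes pass through the origin. For $1\le c\le j+1$ put
$$M_e(j,c)=\sum_{i=0}^{c-1}\binom{j+e-i}{e}.$$
The first lemma is a special case of Macaulay's estimate.

**Lemma 1.** *Take $c\le j+1$ distinct monomials in $j$ variables. Their products with all monomials of degree at most $e$ include at least $M_e(j,c)$ distinct monomials.*

*Proof.* Homogenize to get monomials $\mu_0,\dots,\mu_{c-1}$ of equal degree in $j+1$ variables. Fix $i$. For each $i'<i$, choose a variable with larger exponent in $\mu_{i'}$ than in $\mu_i$. Multiply $\mu_i$ by the monomials of degree $e$ in the unchosen variables. This gives at least $\binom{j+e-i}{e}$ monomials, none divisible by an earlier $\mu_{i'}$. ∎

For a finite-dimensional space $V$ of polynomials on $\mathbb C^j$, define
$$U_w=\{u\in\mathbb C[z]:\phi(z\cdot w)u\in V\},\qquad c(V)=\min_{w\ne0}\dim U_w .$$
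By semicontinuity, the minimum is attained for generic $w$. It is invariant under linear changes of variables.

**Lemma 2.** *Suppose $c(V)\ge c$, where $1\le c\le j$. Then:*

1. $\dim V\ge M_p(j,c)$.
2. $\dim V\ge\dim V|_H+M_{p-1}(j,c)$ *for a generic hyperplane $H$.*
3. *If $V\supset gS_e$ for a polynomial $g\ne0$ and some $e>p$, then* $\dim V\ge\binom{j+p}{p+1}+M_{p-1}(j,c)$.

*Proof.* Take coordinates $(t,y_1,\dots,y_{j-1})$ with $H=\{t=0\}$ generic. Define the initial monomial of a polynomial by minimizing first the exponent of $t$, then that of $y_1$, and so on. Let $V_0$ be the span of the initial monomials of elements of $V$. Then $\dim V_0=\dim V$, and exactly $\dim V|_H$ monomials of $V_0$ are free of $t$.

As for generic initial ideals, we have
$$t^a\mu(y)\in V_0,\ a\ge1\quad\Longrightarrow\quad t^{a-1}y_i\mu(y)\in V_0. \tag{1}$$
Indeed, $\dim(V\cap\ell^a\mathbb C[z])$ is constant for linear forms $\ell$ near $t$. So any $t^ag\in V$ extends to a holomorphic family $(t+\varepsilon y_i)^ag_\varepsilon\in V$. Its derivative at $\varepsilon=0$ is $a\,t^{a-1}y_ig+O(t^a)$, which proves (1).

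The space $V_0$ is a limit of images of $V$ under diagonal changes of variables. By semicontinuity, the multiples of $\phi(t)$ in $V_0$ form a space of dimension at least $c$.

For a monomial $\mu(y)$, let $\nu(\mu)$ be the number of exponents $a$ with $t^a\mu\in V_0$. By Descartes' rule of signs, applied to real and imaginary parts, a nonzero multiple of $\phi$ in $\mathbb C[t]$ has at least $p+1$ terms. Therefore
$$\sum_\mu\max(\nu(\mu)-p,0)\ge c.$$

Put $\Gamma=\{t^a\mu:0\le a<\nu(\mu)\}$. This set has $\dim V$ elements, and at least $c$ of them are divisible by $t^p$. By (1), $\nu(y_i\mu)\ge\nu(\mu)-1$. Hence $\Gamma$ is closed under replacing one factor $t$ by $1$ or by any $y_i$.

Lemma 1 now gives $|\Gamma|\ge M_p(j,c)$, which is (1) of the statement. It also shows that at least $M_{p-1}(j,c)$ elements of $\Gamma$ are divisible by $t$. The remaining elements are the $\mu$ with $\nu(\mu)\ge1$. There are at least $\dim V|_H$ of them, which gives part 2.

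In part 3, $V_0$ contains some $t^a\mu$ with $a\ge p+1$. By (1), $\nu(\mu\mu')\ge1$ for all $\binom{j+p}{p+1}$ monomials $\mu'(y)$ of degree at most $p+1$. This gives part 3. ∎

We will use the following observation.

**(R)** A $c$-dimensional space of polynomials restricts injectively to a generic linear subspace of dimension at least $c$.

To see this, choose $c$ points at which evaluation is injective, and a subspace containing them. Injectivity is an open condition.

**Lemma 3.** *Suppose $1\le c=c(V)\le j-2$. Then at least one of the following holds:*

* (a) $c(V|_H)\ge c+1$ *for a generic hyperplane $H$;*
* (b) $V\supset gS_e$ *for a polynomial $g\ne0$ and some $e>p$;*
* (c) *$U_w$ is independent of $w$ on some open ball.*

*Proof.* Write $H_v=\{z:z\cdot v=0\}$. Let $U_w^v$ be the space of polynomials $u$ on $H_v$ with $\phi(z\cdot w)u\in V|_{H_v}$. Note that $U^v_{w+\varepsilon v}=U^v_w$.

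Suppose (a) fails. By (R), restriction $U_w\to U_w^v$ is then an isomorphism for generic $(w,v)$. On a small ball of generic $w$, choose a column $u(z,w)$, holomorphic in $w$, whose entries form a basis of $U_w$. Let $\partial_v$ denote differentiation in $w$ in the direction $v$. Differentiating $u(\cdot,w+\varepsilon v)|_{H_v}$ gives
$$\partial_vu=A(w,v)u\quad\text{on }H_v \tag{2}$$
for generic $v$. The $c\times c$ matrix $A(w,v)$ is unique and holomorphic.

For generic $v,v'$, restrict (2) for $v$, $v'$ and $v+v'$ to $H_v\cap H_{v'}$. Since $j-2\ge c$, (R) gives
$$A(w,v+v')=A(w,v)+A(w,v').$$
Differentiating this identity shows that $A$ is linear in $v$. By continuity, (2) holds for all $v\neq0$.

Put $\nabla_v=\partial_v-A(w,v)$. For fixed $z\ne0$, the linear map $v\mapsto\nabla_vu$ vanishes whenever $z\cdot v=0$. Hence $\nabla_vu=(z\cdot v)\psi$ for some $\psi(z,w)$, and
$$[\nabla_v,\nabla_{v'}]u=(z\cdot v')\nabla_v\psi-(z\cdot v)\nabla_{v'}\psi .$$
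The commutator is a matrix independent of $z$, and the right side vanishes on $H_v\cap H_{v'}$. By (R), the commutator is zero.

So $\nabla$ is flat. After a holomorphic change of basis we may assume $A=0$. Then, for fixed $z\ne0$, $u$ depends on $w$ only through $z\cdot w$. Near a point $w_0$ we can therefore write
$$u(z,w_0+\eta)=\sum_{e\ge0}h_e(z)(z\cdot\eta)^e .$$
The coefficient $h_ez_i^e$ of $\eta_i^e$ is a polynomial in $z$, of degree bounded independently of $e$. This holds for $i=1$ and $i=2$. Hence each $h_e$ is polynomial and the sum is finite.

Let $e$ be the largest index with $h_e\ne0$. If $e=0$, then (c) holds. Otherwise, take the part of highest degree in $\eta$ of $\phi(z\cdot(w_0+\eta))u$. It shows that the entries of $h_e(z)(z\cdot\eta)^{e+p}$ lie in $V$ for all $\eta$. These powers span $S_{e+p}$, so (b) holds. ∎

*Proof of Theorem C.* Let $W$ be the span of the $Q(\cdot,w)$, and $V$ the span of the $Q(\cdot,w)\phi(z\cdot w)$. Put $j_0=n+1-k\ge k$. Choose successively generic subspaces
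$$\mathbb C^n=\Pi_n\supset\dots\supset\Pi_{j_0},\qquad\dim\Pi_j=j,$$
and put $V_j=V|_{\Pi_j}$. By (R), $\dim W|_{\Pi_j}\ge k$ for all these $j$. Also $c(V_n)\ge1$, since $Q(\cdot,w)\in U_w$.

Suppose $j>j_0$ and $c(V_j)\ge c:=n+1-j$. Then $c\le k-1\le j-2$. If $c(V_j)>c$, then $c(V_{j-1})\ge c+1$ by (R). If $c(V_j)=c$, apply Lemma 3. Alternative (c) is impossible, because it would force $\dim W|_{\Pi_j}\le c<k$. So either $c(V_{j-1})\ge c+1$, or $V_j$ satisfies (b).

If this induction reaches $j_0$, parts 1 and 2 of Lemma 2 give
$$\dim V\ge M_p(j_0,k)+\sum_{l=j_0+1}^nM_{p-1}(l,n+1-l)=\sum_{i=0}^{k-1}\binom{n+p-2i}{p}. \tag{3}$$
The equality follows from Pascal's rule, applied for each $i$ separately.

Otherwise the induction stops at some $j>j_0$ where (b) holds. Parts 2 and 3 of Lemma 2 give
$$\dim V\ge\binom{j+p}{p+1}+\sum_{l=j}^nM_{p-1}(l,n+1-l).$$
This again implies (3), because
$$\binom{j+p}{p+1}=M_p(j-1,j)\ge M_p(j-1,k)=M_p(j_0,k)+\sum_{j_0<l<j}M_{p-1}(l,k).\qquad∎$$

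## 3. The multiplier of an annulus map

Let $F=\sum\pm|h_i|^2$, with linearly independent rational functions $h_i$. Write $\operatorname{sp}F$ for the span of the $h_i$; it is also the span of the polarizations $F(\cdot,\bar w)$. Write $\operatorname{neg}F$ for the number of minus signs, and $F\succeq0$ if there are none. For a linear functional $\Lambda$, put $F[\Lambda]=\sum\pm|\Lambda h_i|^2$. These notions do not depend on the representation. We use the standard fact that
$$F,G\succeq0\quad\Longrightarrow\quad\operatorname{sp}(F+G)=\operatorname{sp}F+\operatorname{sp}G. \tag{4}$$

From now on, put
$$s=r^2,\quad b=\frac{1-R^2}{1-s},\quad\mu=\frac{1+s}{2},\quad T=\|z\|^2,\quad\phi(t)=(t-1)(t-s).$$
We use the following facts from [1, §2]. If $f=P/q$ in lowest terms, then $q$ has no zeros on the closed unit ball, and
$$\|f\|^2=1-b+bT+E\,\phi(T),\qquad E=Q/|q|^2, \tag{5}$$
for a real polynomial $Q(z,\bar z)$. Conversely, suppose a rational map has no poles on the spheres of radii $1$ and $r$, and takes them to the spheres of radii $1$ and $R<1$ respectively. Then it is a proper map of annuli.

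Put
$$W=\operatorname{sp}E,\quad k=\dim W,\quad V=\operatorname{sp}(E\phi(T)),\quad L=\operatorname{span}(1,f_1,\dots,f_N).$$
Then $\dim L=N_f+1$, and (5) gives $V+S_{\le1}=L+S_1$. Hence
$$\dim V\le N_f+n+1,\quad\text{with equality only if }V=L\oplus S_1. \tag{6}$$
If $\Lambda$ annihilates $S_{\le1}$, then $(E\phi(T))[\Lambda]=\|\Lambda f\|^2\ge0$. Hence
$$\operatorname{neg}(E\phi(T))\le\dim(V\cap S_{\le1})\le n+1. \tag{7}$$

Now combine (6) with Theorem C. Since $\binom{n+2-2i}{2}=D-(2i-1)n+(i-1)(2i-1)$, we obtain, whenever $k\ge m+1$ and $n\ge2m+1$,
$$N_f\ \ge\ D+\sum_{i=1}^m\binom{n+2-2i}{2}\ \ge\ (m+1)D-m^2n. \tag{8}$$

**Lemma 4.** *If $k\le1$, then $\deg f\le2$.*

*Proof.* If $k=0$, then $L\subset S_{\le1}$. If $k=1$, write $E=\pm|g/h|^2$ with $g,h$ coprime. Then $\operatorname{neg}(E\phi(T))\ge n\ge2$. By (7), two independent affine functions $\ell$ satisfy $h\ell\in gS_{\le2}$. The polynomial $g$ divides both, so it is constant. It follows that $\deg h\le1$ and $L\subset S_{\le2}/h$. ∎

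## 4. Proof of Theorem A

The sharp constant comes from multipliers of rank two.

**Proposition 5.** *If $n\ge5$ and $k=2$, then $N_f\ge n^2+n-1$.*

*Proof.* Suppose that $N_f\le n^2+n-2$. Put $\kappa=1/\mu$, and note that $\kappa^2s<1$.

**Step 1: a linear model.** Give $S_{\le2}$ the Hermitian form in which distinct monomials are orthogonal and
$$[1,1]=\tfrac1s,\quad[z_i,z_i]=-\tfrac\kappa2,\quad[z_i^2,z_i^2]=1,\quad[z_iz_j,z_iz_j]=\tfrac12\ \ (i\ne j).$$
Its reproducing kernel is $\phi(z\cdot\bar w)$. For linear forms, with the Euclidean inner product on coefficients,
$$2[\sigma\sigma',\sigma\sigma']=\|\sigma\|^2\|\sigma'\|^2+|\langle\sigma,\sigma'\rangle|^2. \tag{9}$$

Write $E=|g/q_0|^2(\epsilon_1|g_1|^2+\epsilon_2|g_2|^2)$. Here $\epsilon_i=\pm1$, the polynomials $g_1,g_2$ are coprime, and so are $g,q_0$. Give $X=S_{\le2}\oplus S_{\le2}$ the form $\epsilon_1[\,,]\oplus\epsilon_2[\,,]$, and set
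$$\pi(h_1,h_2)=\frac{g}{q_0}(g_1h_1+g_2h_2),\qquad Z=\ker\pi,\qquad Z_0=Z\cap Z^\perp .$$

The vectors representing the functionals $h\mapsto\pi(h)(w)$ span $Z^\perp$. The map $\pi$ sends them to the polarizations of $E\phi(T)$. Thus $V=\pi(Z^\perp)\cong Z^\perp/Z_0$ carries a nondegenerate form $[\,,]_V$ with reproducing kernel $E\phi(T)$.

Writing $\operatorname{neg}$ also for the negative index of a form, we get
$$\dim V=(n+1)(n+2)-\dim Z-\dim Z_0, \tag{10}$$
$$\operatorname{neg}(E\phi(T))=\operatorname{neg}X-\operatorname{neg}Z-\dim Z_0. \tag{11}$$
Moreover, $\pi(h)\in V$ if and only if $h\in Z^\perp+Z=Z_0^\perp$.

**Step 2: normalization.** By (6) and (10), $\dim Z+\dim Z_0\ge n+3$. The elements of $Z$ are the multiples $h\,(g_2,-g_1)$ of degree at most two. So $g_1$ and $g_2$ are affine, since otherwise $\dim Z\le1$. We identify $Z$ with $S_{\le1}$ through $h$. Then
$$\dim Z_0\ge2,\quad\text{with equality only if }V=L\oplus S_1. \tag{12}$$

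If some $\epsilon_i=-1$, then $\operatorname{neg}X\ge D+n+1$. By (11), $\operatorname{neg}(E\phi(T))\ge D$, contrary to (7). So $\epsilon_1=\epsilon_2=1$ and $\operatorname{neg}X=2n$. Now (7) and (11) give $\dim(V\cap S_{\le1})\ge n-1\ge3$.

Each $\ell\in V\cap S_{\le1}$ satisfies $q_0\ell\in g(g_1S_{\le2}+g_2S_{\le2})$. Hence $g$ is constant, say $g=1$, and $\deg q_0\le2$. Choose such an $\ell$ outside $\operatorname{span}(g_1,g_2)$ and homogenize. Two independent linear forms generate a prime ideal, so
$$q_0=Ag_1+Bg_2\quad\text{with }A,B\text{ affine}.$$

Both functions $g_i/q_0$ are holomorphic at $0$, and $g_1,g_2$ are coprime. So $q_0(0)\ne0$, and $g_1,g_2$ do not both vanish at $0$. After a unitary change of $(g_1,g_2)$, a common rescaling, and a unitary change of $z$, we have
$$g_1=1+a,\qquad g_2=\beta z_1,\qquad a\in S_1,\quad\beta>0.$$

Put $\Delta=\kappa-\|a\|^2-\beta^2$ and $C=2/s-2\kappa^2+\kappa\Delta$. The form on $Z$ is $\Omega(h)=[hg_1,hg_1]+[hg_2,hg_2]$, and its radical is $Z_0$. For $h=t+\sigma$ with $t\in\mathbb C$ and $\sigma\in S_1$, formula (9) gives
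$$2\Omega(h)=-\Delta\|\sigma\|^2+\beta^2|\langle\sigma,z_1\rangle|^2+|\langle\sigma,a\rangle-\kappa t|^2+C|t|^2. \tag{13}$$
If $\Delta<0$, this is positive definite on $\{t=0\}$. Then $\dim Z_0\le1$, contrary to (12). Hence $\Delta\ge0$, and so $C>0$.

**Step 3: the case $\Delta=0$.** Here $\Omega$ is positive semidefinite. Its rank is $2$ if $a\in\mathbb Cz_1$, and $3$ otherwise. By (11), $\operatorname{neg}(E\phi(T))=n-1+\operatorname{rank}\Omega$. So (7) forces $a=a_1z_1$ and $S_{\le1}\subset V$.

Rotate $z_2,\dots,z_n$ so that $A$ and $B$, and hence $E$, do not involve $z_n$. For the rest of this step, restrict to the $z_1$-axis and put $x=|z_1|^2$. Differentiating (5) gives
$$F:=\|\partial f/\partial z_n\|^2=b+2E(x-\mu).$$

Let $G=\operatorname{sp}(E(x-\mu))$. This is the space of restrictions of $\partial v/\partial z_n$ for $v\in V$. Since $z_n\in V$, we have $1\in G$. Since $|a_1|^2+\beta^2=1/\mu$, the coefficient matrix of $|q_0|^2E(x-\mu)$ is
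$$\begin{pmatrix}-\mu&-\mu\bar a_1&0\\-\mu a_1&0&\bar a_1\\0&a_1&1/\mu\end{pmatrix}.$$
Its determinant is zero, so $\dim G\le2$.

Write $\phi(x)=(x-\mu)^2-\delta^2$ with $\delta=(1-s)/2$. Then (5) becomes
$$2\|f\|^2+\mu F+2\delta^2E=2(1-b)+b\mu+x(b+F).$$
By (4), the spans of $\|f\|^2$, $F$ and $E$ lie in $Y=\mathbb C+z_1G$, which has dimension at most three.

The formula for $F$ then gives $\operatorname{sp}(xE)\subset Y$, and (5) gives $\operatorname{sp}(x^2E)\subset Y$. So $Y$ contains the four independent functions $z_1^i/q_0$, $0\le i\le3$. This is a contradiction.

**Step 4: the case $\Delta>0$.** Minimizing (13) over $t$ leaves
$$-\Delta\|\sigma\|^2+\beta^2|\langle\sigma,z_1\rangle|^2+\frac{C}{C+\kappa^2}|\langle\sigma,a\rangle|^2 .$$
The radical of this form has dimension $\dim Z_0$ and lies in $\operatorname{span}(z_1,a)$. By (12), $z_1$ and $a$ are independent and both lie in the radical. This forces $\langle z_1,a\rangle=0$.

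We may therefore take $a=\alpha z_2$ with $\alpha>0$. Then
$$Z_0=\operatorname{span}(z_1,h_*),\qquad h_*=t_*+z_2,\qquad t_*=\frac{\kappa\alpha}{C+\kappa^2}>0,$$
and $V=L\oplus S_1$ by (12).

Given $\sigma\in S_1$, let $\Lambda\in V^*$ vanish on $L$ and equal $\langle\cdot,\sigma\rangle$ on $S_1$. By (5), $\Lambda$ takes the reproducing kernel at $w$ to $-b\,\overline{\sigma(w)}$. Hence $\Lambda=-b[\cdot,\sigma]_V$, and
$$[1,\sigma]_V=0,\qquad[\sigma,\sigma]_V=-\|\sigma\|^2/b. \tag{14}$$

Adding a multiple of $(g_2,-g_1)$ to $(A,B)$, we may assume that $A$ is free of $z_1$. Write $A=A_0+\sum A_iz_i$, and likewise for $B$. Every affine function $\ell=\pi(A\ell,B\ell)$ lies in $V$, so
$$[A\ell,hg_2]=[B\ell,hg_1]\qquad(h\in Z_0,\ \ell\in S_{\le1}). \tag{15}$$

The choice $(h,\ell)=(z_1,1)$ gives $B_1=0$. The choices $(z_1,z_1)$, $(h_*,z_2)$ and $(h_*,1)$ give, respectively,
$$\alpha B_2=\kappa B_0,\qquad\alpha B_2=\tfrac\kappa2(1+\alpha t_*)B_0,\qquad\tfrac{t_*}{s}B_0=\tfrac\kappa2(1+\alpha t_*)B_2 .$$
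If $B_0\ne0$, the first two equations give $\alpha t_*=1$. The third then gives $\kappa^2s=1$, which is false. So $B_0=B_2=0$.

Thus $B$ and $A''=A-A_0-A_2z_2$ are linear forms in $z_3,\dots,z_n$. For any linear form $\sigma$ in these variables, $(A\sigma,B\sigma)\in Z^\perp$. By (9),
$$[\sigma,\sigma]_V=C'\|\sigma\|^2+\tfrac12|\langle\sigma,A''\rangle|^2+\tfrac12|\langle\sigma,B\rangle|^2$$
with $C'$ independent of $\sigma$. Since $n-2\ge3$, comparison with (14) gives $A''=B=0$.

Next, $(A,0)$ and $(Az_2,0)$ lie in $Z^\perp$, so
$$0=[1,z_2]_V=[A,Az_2]=-\tfrac\kappa2A_2\bar A_0 .$$
As $A_0=q_0(0)\ne0$, we get $A_2=0$. Finally, (15) with $(h,\ell)=(h_*,z_1)$ gives $A_0\beta t_*=0$. This is a contradiction. ∎

*Proof of Theorem A.* If $n\ge3$ and $k\ge2$, then (8) gives $N_f\ge n^2$. If $n\ge6$ and $k\ge3$, it gives
$$N_f\ge n^2+\binom{n-2}{2}\ge n^2+n.$$
Together with Proposition 5, this shows that $k\le1$ under either hypothesis. Lemma 4 gives $\deg f\le2$, and the classification in [1] applies.

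For sharpness, put
$$\alpha=\sqrt{\frac{2}{3(1+s)}},\quad\ell=1+\alpha z_2,\quad x=|z_1|^2,\quad y=T-x,\quad\tau=y-|z_2|^2 .$$
Comparing powers of $x$ verifies the identity
$$\begin{aligned}|\ell|^2T^2+\alpha^2x\,\phi(T)={}&|\ell|^2y^2+x\Bigl(\alpha^2s+\tfrac13|2+3\alpha z_2|^2y+\alpha^2\tau y\Bigr)\\&+x^2\Bigl(\tfrac13|1+3\alpha z_2|^2+2\alpha^2\tau\Bigr)+\alpha^2x^3 .\end{aligned}$$
The right side is $\|P\|^2$ for a polynomial map $P$ whose number of components is
$$\binom n2+\Bigl(1+(n-1)+\binom n2-1\Bigr)+(n-1)+1=n^2+n-1 .$$

Since $\alpha<1$, the map $f=P/\ell$ has no poles on the closed ball. It has norm $1$ where $T=1$, and norm $r^2$ where $T=r^2$. So it is a proper map of annuli. One component is $\alpha z_1^3/\ell$, so its degree is three. ∎

## 5. Proof of Theorem B

Write $E=\sum_{i=1}^k\epsilon_i|u_i|^2$ and $u=(u_1,\dots,u_k)$. For $x\in\mathbb C^k$ put $J(x)=\sum\epsilon_i|x_i|^2$. For any linear functional $\Lambda$, (5) gives
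$$0\le(1-b)|\Lambda1|^2+b\|\Lambda z\|^2+sJ(\Lambda u)-(1+s)\sum_iJ(\Lambda(z_iu))+\sum_{i,j}J(\Lambda(z_iz_ju)). \tag{16}$$
Put $F=b+2E(T-\mu)$. All points below are chosen off the poles, and $\partial_\xi$ now differentiates in $z$.

**Lemma 6.** *Let $\lambda$ be a linear combination of finitely many point evaluations. Suppose that some $\xi\ne0$ is orthogonal to these points and satisfies $\lambda(h\,\partial_\xi u)=0$ for all $h\in S_{\le2}$. Then $F[\lambda]\ge0$.*

*Proof.* Rotate and scale so that $\xi=e_n$, and put $\Lambda=\lambda\circ\partial_\xi$. Then $\Lambda1=0$, $\Lambda z=(\lambda1)e_n$ and $\Lambda u=0$. Also
$$\Lambda(z_iu)=\delta_{in}\lambda u,\qquad\Lambda(z_iz_ju)=\delta_{in}\lambda(z_ju)+\delta_{jn}\lambda(z_iu).$$
So the right side of (16) equals $F[\lambda]$. ∎

**Lemma 7.** *If $n\ge3k+2$, then $\deg f\le k+1$.*

*Proof.* Take a generic line through $0$, with unitary coordinate $t$. The restriction of $f$ to it has the same degree as $f$. Indeed, the base locus of $f$ in $\mathbb P^n$ has codimension at least two and does not contain $0$.

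If $\lambda$ is supported on the line, Lemma 6 imposes at most $3k+1$ linear conditions on $\xi$. So on the line $F\succeq0$. Write $F=\|g\|^2$ there, with $g$ holomorphic in the unit disc.

We have $\|g\|^2=b$ on $|t|^2=\mu$, and hence $\|g\|^2\le b$ inside that circle. The Pick kernel of a holomorphic map from a disc to a closed ball is positive semidefinite. Therefore, on the line,
$$2E=\frac{b-\|g\|^2}{\mu-|t|^2}\succeq0 .$$

Let $W'$ be the span of this restriction of $E$, so $\dim W'\le k$. Since $F+2\mu E=b+2|t|^2E$, (4) gives $W'\subset\mathbb C+tW'$. A column $v$ of basis elements of $W'$ thus satisfies $v=c+tAv$ with constant $c$ and $A$. Hence $v=(I-tA)^{-1}c$.

On the line, the components of $f$ lie in $S_{\le1}+W'S_{\le2}$. They have the common denominator $\det(I-tA)$, of degree at most $k$, and numerators of degree at most $k+1$. ∎

**Lemma 8.** *If $n>2k^2$, then $E\succeq0$ and $L\subset S_{\le1}+W+WS_2$.*

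*Proof.* Choose points $z^1,\dots,z^k$ such that the vectors $u(z^a)$ form a basis of $\mathbb C^k$. Choose $\xi\ne0$ with $\partial_\xi u(z^a)=0$ for all $a$. Then choose $\eta\ne0$ with
$$\partial_\eta u(z^a)=\partial_\eta\partial_\xi u(z^a)=0\quad\text{for all }a.$$
These choices impose at most $k^2$ and $2k^2$ linear conditions, respectively.

For $x=\sum c_au(z^a)$, put $\Lambda h=\sum c_a\,\partial_\xi\partial_\eta h(z^a)$. This functional annihilates $1$, $z$, $u$ and each $z_iu$. Also $\Lambda(z_iz_ju)=(\xi_i\eta_j+\xi_j\eta_i)x$. So (16) gives $J(x)\ge0$, and $E\succeq0$.

The inclusion follows by applying (4) to
$$\|f\|^2+(1+s)TE=1-b+bT+sE+T^2E.\qquad∎$$

**Lemma 9.** *If $n>(k+1)^3$, then $L\subset S_{\le1}+WS_2$.*

*Proof.* We use a Terracini argument. Let $Y=\mathbb C+WS_{\le1}$. Choose points $z^1,\dots,z^k$ and a basis $v_1,\dots,v_k$ of $W$ with $v_i(z^a)=\delta_{ia}$.

Write an element of $Y$ as $h=c+\sum\ell_iv_i$ with $\ell_i$ affine. If $dh(z^a)=0$, then $d\ell_a$ lies in the span of $dv_1(z^a),\dots,dv_k(z^a)$. So the elements of $Y$ with a critical point at every $z^a$ form a space of dimension at most $1+k(k+1)$.

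Adding that many further points, we obtain $(k+1)^2$ points with the following property: no nonzero $h\in Y$ vanishes together with $dh$ at all of them. Consequently the rational map
$$(c_a,z^a)_{a\le(k+1)^2}\longmapsto\sum c_a\operatorname{ev}_{z^a}\in Y^*$$
has surjective differential somewhere. Its image is therefore dense in the Euclidean topology.

For $\lambda$ in this image, the requirements $\xi\perp z^a$ and $\partial_\xi u(z^a)=0$ are at most $(k+1)^3<n$ linear conditions. Lemma 6 and continuity give $F\succeq0$.

By Lemma 8, $E\succeq0$. Applying (4) to $F+2\mu E=b+2TE$ gives $W\subset\mathbb C+WS_1$. Substituting this inclusion into itself gives $W\subset S_{\le1}+WS_2$. Lemma 8 completes the proof. ∎

*Proof of Theorem B.* Whenever $n\ge2m+1$, the hypothesis and (8) give $k\le m$. Part 1 then follows from Lemma 7. Part 3 follows from Lemma 9, because $\dim WS_2\le kD$.

For part 2, first suppose $n\le2m^2+1$. Then $(m+1)D-m^2n\le mD+n$, and there is nothing to prove. Otherwise $k\le m$ and $n>2k^2$, so Lemma 8 gives $N_f\le n+k+kD$.

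For the example, put $x=|z_1|^2$, $y=T-x$, $b=1+s/2$ and $E=\sum_{j=0}^{m-1}2^{-j-1}x^j$. The right side of (5) is
$$\bigl(1-b+bx+E\phi(x)\bigr)+y\bigl(b+E\phi'(x)\bigr)+y^2E .$$
Because $1+s<2$, the first bracket is a combination of $x,\dots,x^{m+1}$ with all coefficients positive. Likewise the second is a combination of $1,\dots,x^m$ with all coefficients positive.

So the expression is the squared norm of a monomial map of degree $m+1$. Its components are distinct nonconstant monomials, and their number is
$$(m+1)+(m+1)(n-1)+m\binom n2=mD+n .$$
This is a proper map of annuli, with $R^2=(s+s^2)/2$. ∎

## 6. Proof of Proposition D

Write $f=P/q$ in lowest terms and fix a unit vector $\zeta$. The map $G(t)=t^dP(\zeta/t)$ is polynomial, so $\log\|G\|$ is subharmonic on $\mathbb C$.

Since $q$ has no zeros on the closed ball, the mean of $\log\|G\|$ over $|t|=1$ is $\log|q(0)|$. Its mean over $|t|=1/r$ is $\log|q(0)|+\log(R/r^d)$. Circular means of a subharmonic function are nondecreasing, so $R\ge r^d$.

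If equality holds, Jensen's formula shows that $\log\|G\|$ is harmonic on $|t|<1/r$. Then $\log\|G(t)\|-\log|q(\zeta/t)|$ is harmonic on $1<|t|<1/r$ and vanishes on both boundary circles. So it vanishes identically. Since $\zeta$ was arbitrary, $\|f(z)\|=\|z\|^d$. ∎
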